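\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\E}{{\bf E}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cR}{{\cal R}}

\begin{document}

\begin{center}
{\bf COMPLETE ASYMPTOTIC EXPANSION OF THE PROBABILITY\\[4pt]
OF PHASE SEPARATION FOR THE DELTA BOSE GAS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the probability $P(x)$ that an interval of length $x$ is empty in the ground state of the one-dimensional Bose gas with delta interaction, at any coupling $0<c<\infty$. The large $x$ behaviour of $\log P(x)$ was recently found up to a bounded remainder. Starting from the dual field determinant representation, we prove that this remainder has a limit, evaluate the limit, and show that it is the first term of a complete asymptotic series in powers of $x^{-1/2}$. We also compute the next term. This is the finite coupling counterpart of Dyson's expansion for $c=\infty$, and we find the crossover between the two.
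\end{abstract}

\section{Introduction}

The repulsive Bose gas on a ring has the Hamiltonian
\[
{\cal H}=-\sum_j\frac{\partial^2}{\partial x_j^2}+2c\sum_{j<k}\delta(x_j-x_k),\qquad c>0,
\]
which was diagonalized by Lieb and Liniger~\cite{LL}. In the thermodynamic limit at fixed density, the ground state rapidities fill an interval $[-q,q]$. Their density is $(I-\hat K/2\pi)^{-1}$ applied to the constant $1/2\pi$, where $\hat K$ acts on $[-q,q]$ with kernel
\[
K(\lambda,\mu)=\frac{2c}{c^2+(\lambda-\mu)^2}.
\]
We are interested in the probability $P(x)$ of finding the interval $[0,x]$ empty in this state. It is called the probability of phase separation, or the emptiness formation probability. For $c=\infty$ its large $x$ expansion is known to all orders, including the constant factor. Our aim is to obtain the same for finite $c$.

The plan is as follows. In section 2 we recall the determinant representation of $P(x)$ and earlier work on it, and state our result~(\ref{main}). In section 3 we remove the shifts $\pm ic$ from the kernel by averaging over random Blaschke products. In section 4 we evaluate the dual vacuum expectation value exactly, which gives the formula~(\ref{exact}) for $P(x)$ as the mean of a positive quantity. Two model determinants govern this mean for large $x$, and we expand them in section 5. Section 6 completes the proof and treats the limit $c\to\infty$.

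\section{Determinant Representation and Asymptotic Expansion}

Our starting point is the representation~\cite{KBI,IKW}
\begin{equation}
P(x)=\frac{(0|\det(I+\hat V)|0)}{\det(I-\hat K/2\pi)},\label{start}
\end{equation}
where $\hat V$ acts on $[-q,q]$ with kernel
\begin{equation}
V(\lambda,\mu)=-\frac{c}{2\pi(\lambda-\mu)}\left[\frac{e^{\phi(\lambda)-\phi(\mu)}}{\lambda-\mu+ic}+\frac1{\lambda-\mu-ic}\right],
\qquad\phi(\lambda)=ix\lambda+\varphi(\lambda).\label{V}
\end{equation}
We have conjugated the kernel of~\cite{IKW} by $e^{\phi/2}$. The expectation value over the dual field $\varphi$ is taken in each term of the Fredholm series, by Wick's rule with the pairing
\begin{equation}
(0|\varphi(\lambda)\varphi(\mu)|0)=-\log\left(1+(\lambda-\mu)^2/c^2\right).\label{pair}
\end{equation}

For $c=\infty$ one has $P(x)=e^{-(qx)^2/8}\cD(qx)$, where
\begin{equation}
\cD(t)\equiv e^{t^2/8}\det\left(I-\frac{\sin(v-v')}{\pi(v-v')}\right)_{L^2(0,t)}
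\sim2^{1/12}e^{3\zeta'(-1)}\left(\frac t2\right)^{-1/4}\Big(1+\sum_{k\ge1}d_kt^{-k}\Big).\label{dyson}
\end{equation}
This is Dyson's expansion~\cite{Dyson}. The series was proved in~\cite{DIZ} and the constant factor in~\cite{Kras,Ehr}. We take~(\ref{start}) and~(\ref{dyson}) as known.

To describe the case of finite $c$, introduce the matrix
\begin{equation}
G_{jk}=2\sqrt{jk}\,\cos\frac{\pi(j-k)}2\int_0^\infty J_j(qs)J_k(qs)\,e^{-cs}\,\frac{ds}s,\qquad j,k\ge1.\label{G}
\end{equation}
The functions $\sqrt{2k}\,J_k(qs)$, with $k$ of a fixed parity, are orthonormal in $L^2(ds/s)$. The bounds $|J_k(s)|\le(s/2)^k/k!$ and $|J_k(s)|\le e^{s\sinh\alpha-k\alpha}$ show that $G_{jk}$ decays exponentially in $j+k$. Thus $G$ is positive and of trace class, with $\|G\|<1$. The entries of $G'=G(I-G)^{-1}=G+G(I-G)^{-1}G$ also decay exponentially. Put
\begin{equation}
p_k=\frac{[(I-G)^{-1}]_{k1}}{\sqrt k},\qquad\kappa=\sum_{k\ge1}kp_k,\qquad f=\frac{q^2p_1}8,\qquad T=\frac{2fx}c.\label{defs}
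\end{equation}
Here $p_1\ge1$ and $p_k=0$ for even $k$. We shall see that $\kappa>0$. We also need the number
\begin{equation}
\Sigma=\sum_{n\ge1}\frac1n\left(\beta_n-\frac14\right),\qquad
\beta_n=\frac1{4\pi}\sum_{k=1}^{n-1}\frac1{\sqrt{k(n-k)}}=\frac14+O(n^{-1/2}).\label{Sigma}
\end{equation}

\medskip\noindent{\bf Theorem.} {\it Let $q>0$ and $0<c<\infty$. There are numbers $a_1,a_2,\dots$, depending only on $c/q$, such that for every $N$, as $x\to\infty$,
\begin{equation}
P(x)={\cal A}\,T^{1/4}\exp\left\{-fx^2-2\zeta(3/2)\sqrt{T/\pi}\right\}
\Big(1+\sum_{k=1}^{N-1}a_kT^{-k/2}+O(T^{-N/2})\Big).\label{main}
\end{equation}
The constant factor and the first coefficient are}
\begin{eqnarray}
{\cal A}&=&\frac{2^{11/6}\,\pi\,e^{3\zeta'(-1)+2\Sigma}}{\det(I-\hat K/2\pi)\sqrt{\det(I-G)}}\left(\frac{q\,p_1}{c\,\kappa}\right)^{1/4},\label{A}\\
a_1&=&-\frac3{8\sqrt\pi}\left[\zeta(1/2)+\frac{q^2}{c^2}\Big(1+\frac{p_3}{p_1}\Big)\zeta(5/2)\right].\label{a1}
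\end{eqnarray}

Let us compare this with earlier work. Its, Korepin and Waldron~\cite{IKW} conjectured Gaussian decay, with a rate that amounts to replacing $(I-G)^{-1}$ by $I+G$ in $f$. That rate disagrees with hydrodynamics at weak coupling~\cite{YK}. The rate $f$ was conjectured by Khanikati and Abanov~\cite{KA} and derived from hydrodynamics in~\cite{AK}. The strongest earlier result is that of Huang and Zhu~\cite{HZ}, who expressed $f$ through elliptic integrals and obtained
\[
\log P(x)=-fx^2-2\zeta(3/2)\sqrt{T/\pi}+\tfrac14\log x+O(1).
\]
The new content of the theorem is the convergence of this $O(1)$ term, the value~(\ref{A}), the expansion to all orders, and~(\ref{a1}).

Several of our ingredients already appear in~\cite{HZ}. These are the realization of $\varphi$ as a Gaussian field, the identity~(\ref{tauid}) in determinant form, the use of a positive representation to control the field average, and the comparison with a Bessel heat operator and its Dirichlet spectrum. We prove each of them in the form that we need. Related determinants at fixed $\varphi$ were studied in~\cite{IK,GIK}, and a similar $\zeta(3/2)$ term occurs in the six-vertex model~\cite{BL}.

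Since $P$ depends only on $qx$ and $c/q$, we set $q=1$ from now on.

\section{Representation by Random Blaschke Products}

Write $\lambda=-\cos\theta$, and expand functions on $[-1,1]$ as $\phi=\mbox{const}-\sum_{k\ge1}\phi_k\cos k\theta$. Thus $\phi=\lambda$ has $\phi_k=\delta_{k1}$. We label a point $z$ of the upper half plane by the point $\omega$ of the upper half disc with $z=-(\omega+\omega^{-1})/2$. The point $\lambda$ of the interval corresponds to $\omega=e^{i\theta}$. Two elementary formulae will be used repeatedly:
\begin{gather}
\phi=\log\frac{\lambda-z}{\lambda-\bar z}\quad\mbox{has}\quad\phi_k=\frac{4i}k\im\omega^k,\label{coef}\\
\sum_{k\ge1}\frac2k\im\omega^k\,\im\omega'^k=\log\left|\frac{1-\omega\omega'}{1-\omega\bar\omega'}\right|\ge0.\label{green}
\end{gather}
The kernel without shifts and its determinant on $[-1,1]$ are
\[
V_\infty[\phi](\lambda,\mu)=-\frac{e^{\phi(\lambda)-\phi(\mu)}-1}{2\pi i(\lambda-\mu)},\qquad\tau[\phi]=\det(I+\hat V_\infty[\phi]).
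\]

\subsection{Random zeros}

Consider the Hardy space of a half plane or a strip, with reproducing vectors $k_z$. For an inner function $\Theta$, let $P_\Theta$ be the projector onto the orthogonal complement of the multiples of $\Theta$. Given a finite, compactly supported measure $\nu$ on the domain, set
\[
L=\int|k_z\rangle\langle k_z|\,d\nu(z),\qquad\cC_\nu=L(I+L)^{-1}.
\]
Choose a finite set $\{z_1,\dots,z_n\}$, $n\ge0$, with probability
\[
\frac1{\det(I+L)}\,\frac1{n!}\det[\langle k_{z_i}|k_{z_j}\rangle]\,d\nu(z_1)\cdots d\nu(z_n),
\]
and let $b$ be the Blaschke product with these zeros. The range of $P_b$ is spanned by the $k_{z_j}$. For any bounded operator $Z$ we therefore have $\det(I+ZP_b)=\det[\langle k_{z_i}|I+Z|k_{z_j}\rangle]/\det[\langle k_{z_i}|k_{z_j}\rangle]$. Summing the Fredholm series gives
\begin{equation}
\E\det(I+ZP_b)=\frac{\det(I+(I+Z)L)}{\det(I+L)}=\det(I+Z\cC_\nu).\label{basic}
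\end{equation}
Taking $Z$ of finite rank, we see that the mean of every minor of $P_b$ is the corresponding minor of $\cC_\nu$. Taking $Z=-P_\Theta$, we get
\begin{equation}
\E\prod_j|\Theta(z_j)|^2=\det(I-P_\Theta\cC_\nu P_\Theta).\label{inner}
\end{equation}

The zeros form a determinantal process with kernel $\langle k_z|(I+L)^{-1}|k_{z'}\rangle$~\cite{Macchi}. By Hadamard's inequality its correlation functions are bounded by products of densities. Hence
\begin{equation}
\E\prod_j(1+h(z_j))\le\exp\E\sum_jh(z_j)\qquad(h\ge0).\label{poisson}
\end{equation}

We shall let $\nu$ increase to an infinite measure. To do so, we encode a finite set by the measure $\sum_j(\im\omega_j)\delta_{\omega_j}$ on the closed half disc, and call weak limits of such measures {\it configurations}. The sums over $j$ used below are integrals of continuous functions against this measure. They therefore make sense for all configurations, and inequalities between them need only be checked for finite sets.

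In both of our applications the mean total mass is bounded uniformly in $\nu$. By~(\ref{poisson}), so is each exponential moment of the total mass. We may thus fix a subsequence along which the random configuration converges in law. Means of continuous functions growing at most exponentially in the total mass then converge as well.

\subsection{The string gas}

Take the upper half plane, so that $\langle k_z|k_{z'}\rangle=i/(2\pi(z-\bar z'))$. Let $\nu$ increase to Lebesgue measure on the lines $\im z=nc/2$, $n=1,2,\dots$. In the Fourier variable $s>0$, the quadratic form of $L$ increases to that of $\sum_{n\ge1}e^{-ncs}$. By monotone convergence of forms~\cite{Simon}, $\cC_\nu$ increases strongly to $\cC=e^{-cs}$. The kernels of $\cC$ and $P_b$ are
\[
\cC(\lambda,\mu)=\frac1{2\pi(c-i(\lambda-\mu))},\qquad P_b(\lambda,\mu)=\frac{b(\lambda)/b(\mu)-1}{2\pi i(\lambda-\mu)}.
\]
Put
\[
w=-c/z,\qquad Y_k=\sum_j\im w_j^k.
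\]
The zeros lie in the disc $|w|^2\le2\im w$, on which $\im w$ and $\im\omega$ are comparable and $|\omega|$ stays away from $1$. We have $Y_1=\pi P_b(0,0)$. Fatou's lemma, applied to $P_b(i\epsilon,-i\epsilon)$, gives $\E Y_1\le\pi c\,\cC(0,0)$ once the factor $c$ in $w$ is included; that is,
\[
Y_1=\pi c\,P_b(0,0),\qquad\E Y_1\le\tfrac12
\]
in the variable $\lambda$. This is the required bound on the mass. We call the limiting random configuration the {\it string gas}. In the variable $w$ its law does not depend on $c$.

The function $(\log b)'$ is analytic in $|\im\lambda|<c/2$, and is $O(Y_1)$ on compact subsets. The identity for minors therefore passes to the limit, and extends by dominated convergence to real $\lambda,\mu$.

Partial fractions in~(\ref{V}) give $V=V_\infty[\phi]-e^\phi\cC e^{-\phi}-\cC^T$. Let $b,b'$ come from two independent string gases. Then
\[
\left(V_\infty[\phi]-e^\phi P_be^{-\phi}-P_{b'}^T\right)(\lambda,\mu)=\frac{b'(\mu)}{b'(\lambda)}\,V_\infty[\phi+\log bb'](\lambda,\mu).
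\]
A minor of the left side is bilinear in the minors of $P_b$ and of $P_{b'}$. Hence, for all $\lambda_1,\dots,\lambda_n\in[-1,1]$,
\begin{equation}
\det[V(\lambda_j,\lambda_k)]=\E\det\big[V_\infty[\phi+\log bb'](\lambda_j,\lambda_k)\big].\label{unshift}
\end{equation}

\subsection{The interval gas}

Now put $z=\tanh u$. Take the Hardy space of the strip $|\im u|<\pi/2$, with squared norm $\frac1{2\pi}\int|\hat h(s)|^2\cosh\pi s\,ds$. Let $\nu$ increase to Lebesgue measure on the real $u$ axis, which is the interval $(-1,1)$. Then $L$ increases to the multiplier $1/\cosh\pi s$, and in the limit
\begin{equation}
\langle k_u|k_{u'}\rangle=\frac1{2\pi\cosh\frac12(u-\bar u')},\qquad
\langle k_u|(I+L)^{-1}|k_{u'}\rangle=\frac{u-\bar u'}{\pi^2\sinh(u-\bar u')}.\label{strip}
\end{equation}
Put
\[
X_k=\sum_j\sin k\theta_j,\qquad\mbox{so that}\quad|X_k|\le kX_1.
\]
The density of points is at most $du/2\pi$, and $\sin\theta=1/\cosh u$, so $\E X_1\le1/2$. We call the limit the {\it interval gas}. We claim that, whenever $\sum k^2|\phi_k|<\infty$,
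\begin{equation}
\tau[\phi]=\exp\Big\{\frac18\sum_kk\phi_k^2\Big\}\;\E\exp\Big\{i\sum_k\phi_kX_k\Big\}.\label{tauid}
\end{equation}

First let $\phi$ be a sum of $n$ functions~(\ref{coef}) with distinct $z_j=\tanh u_j$, and write $u_{ij}=u_i-\bar u_j$. Then $-V_\infty[\phi]$ is the restriction to $[-1,1]$ of the projector onto the span of the functions $(\lambda-\bar z_j)^{-1}$. Thus $\tau[\phi]$ is the Gram determinant of these functions on $|\lambda|>1$, divided by their Gram determinant on the whole line. The entries are $2u_{ij}/(z_i-\bar z_j)$ and $2\pi i/(z_i-\bar z_j)$, so
\[
\tau[\phi]=\det\Big[\frac{u_{ij}}{\pi^2\sinh u_{ij}}\Big]\Big/\det\Big[\frac i{\pi\sinh u_{ij}}\Big].
\]
The map $\omega=(i-e^u)/(i+e^u)$ takes the strip onto the upper half plane. By~(\ref{coef}) and~(\ref{green}), the mean in~(\ref{tauid}) is the left side of~(\ref{inner}) for $\Theta=\prod_j(\omega-\omega_j)/(\omega-\bar\omega_j)$. By~(\ref{strip}) it equals
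\[
\det\Big[\frac{u_{ij}}{\pi^2\sinh u_{ij}}\Big]\Big/\det\Big[\frac1{2\pi\cosh\frac12u_{ij}}\Big].
\]
The two denominators are positive Cauchy determinants. The ratio of $\tau[\phi]$ to the mean is therefore
\[
\prod_{i,j}\left|\frac{\sinh\frac12(u_i-\bar u_j)}{\cosh\frac12(u_i-u_j)}\right|
=\prod_{i,j}\left|\frac{1-\omega_i\bar\omega_j}{1-\omega_i\omega_j}\right|=\exp\Big\{\frac18\sum_kk\phi_k^2\Big\},
\]
as claimed.

Both sides of~(\ref{tauid}) are entire on the Banach space $\sum k^2|\phi_k|<\infty$. We may thus continue in $\omega_j$ and $\bar\omega_j$ independently, and set $\bar\omega_j=0$. This proves~(\ref{tauid}) whenever $\exp(-\frac12\sum\phi_kt^k)=\prod_j(1-\omega_jt)$ is a polynomial without zeros in $|t|\le1$. Such $\phi$ are dense: for polynomial $\phi$, approximate the exponential by its Taylor polynomials on $|t|\le2$. This proves~(\ref{tauid}) in general.

\section{The Dual Vacuum Expectation Value}

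Let $W_1,W_2$ be independent Brownian motions and put
\[
\varphi(\lambda)=\int_0^\infty\sqrt{2e^{-cs}/s}\;\big[(\cos s\lambda-1)\,dW_1(s)+\sin s\lambda\,dW_2(s)\big].
\]
The increments of this real Gaussian field have the covariance prescribed by~(\ref{pair}), and only increments enter~(\ref{V}). So in each Fredholm term $(0|\cdot|0)$ is the Gaussian mean $\E_\varphi$. Expanding $e^{is\lambda}$ in Bessel functions shows that the variables $\xi_k=\sqrt k\,\varphi_k/2$ have covariance matrix $G$.

\subsection{Summation of the Fredholm series}

The matrix $e^{\eta(j+k)}G_{jk}$ tends to $G$ in trace norm as $\eta\to0$. We can therefore fix $\eta>0$ such that $\varphi$ is analytic on the closed ellipse $|\im\theta|\le\eta$ and
\[
\E_\varphi e^{F}<\infty,\qquad F=\frac18\sum_kke^{2k\eta}\varphi_k^2.
\]
Let $\phi=ix\lambda+\varphi+\log bb'$ and $\delta=\delta_0/(1+Y_1+Y_1')$. Here primes refer to $b'$, and $\delta_0$ is so small that the $3\delta_0$-neighbourhood of $[-1,1]$ lies in the ellipse and in $|\im z|<c/4$. The formulae of Cauchy and Andr\'eief give
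\[
\det[V_\infty[\phi](\lambda_j,\lambda_k)]=\frac1{n!}\oint\prod_{j=1}^n\frac{e^{\phi(z_j)-\phi(\lambda_j)}dz_j}{4\pi^2}\;\det\Big[\frac1{z_j-\lambda_k}\Big]^2,
\]
where the contour is at distance $2\delta$ from $[-1,1]$. The function $e^{ixz}b(z)b'(z)$ has modulus one on the interval, and is bounded on the contour by a nonrandom constant.

To bound the other factors we use Onsager's smearing argument~\cite{Ons}. Let $\sigma$ consist of charges $+1$ and $-1$, spread uniformly over the circles of radius $\delta$ about the $z_j$ and the $\lambda_j$ respectively. Let ${\cal I}=-\iint\log|z-z'|\,d\sigma\,d\sigma$. Smearing leaves the logarithm of the distance unchanged for opposite charges, and does not decrease it for like charges. The product formula for the Cauchy determinant thus gives
\[
\big|\det[(z_j-\lambda_k)^{-1}]\big|^2\le\delta^{-2n}e^{-{\cal I}}.
\]
Let $h$ equal $\re\varphi$ in the ellipse and be its bounded harmonic extension outside. By the mean value property and the Cauchy--Schwarz inequality,
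\[
\re\sum_j(\varphi(z_j)-\varphi(\lambda_j))=\int h\,d\sigma\le{\cal I}+\frac1{8\pi}\int|\nabla h|^2
={\cal I}+\frac18\sum_kk\varphi_k^2e^{k\eta}\cosh k\eta\le{\cal I}+F.
\]
Altogether the $n\times n$ determinant is at most $C^n(1+Y_1+Y_1')^{2n}e^F/n!$. The Fredholm series is then dominated by $\exp\{F+C'(1+Y_1+Y_1')\}$, which is integrable. From~(\ref{unshift}) and Fubini's theorem we obtain
\begin{equation}
(0|\det(I+\hat V)|0)=\E_\varphi\E\,\tau[ix\lambda+\varphi+\log bb'].\label{mix}
\end{equation}

\subsection{The Gaussian integral}

Let $S_k$ be the sum of $\im\omega_j^k$ over both string gases, and let $N_k=S_k+X_k$. Insert~(\ref{tauid}) into~(\ref{mix}), with $\phi_k=\varphi_k+ix\delta_{k1}+4iS_k/k$. The total exponent is
\[
\frac12|\xi|^2+i(\xi,y)-\frac{x^2}8-xN_1-\sum_k\frac2kS_k(S_k+2X_k),\qquad y_k=\frac x2\delta_{k1}+\frac{2N_k}{\sqrt k}.
\]
By~(\ref{green}) its real part is at most $|\xi|^2/2$, so we may integrate over $\xi$ first. We have
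\[
\E_\varphi e^{|\xi|^2/2+i(\xi,y)}=\det(I-G)^{-1/2}e^{-(y,G'y)/2};
\]
the polynomial growth of $y_k$ is harmless because $G$ and $G'$ decay exponentially. Using~(\ref{defs}) we arrive at the exact formula
\begin{equation}
P(x)=\frac{e^{-fx^2}}{\det(I-\hat K/2\pi)\sqrt{\det(I-G)}}\;\E\,e^{-xW-U}.\label{exact}
\end{equation}
The mean is over the three independent gases, and
\begin{equation}
W=\sum_kp_kN_k,\qquad U=\sum_k\frac2kS_k(S_k+2X_k)+2\sum_{j,k}\frac{G'_{jk}}{\sqrt{jk}}N_jN_k.\label{WU}
\end{equation}
These quantities satisfy
\begin{equation}
0\le U\le CN_1^2,\qquad W\ge\epsilon N_1\quad\mbox{for some }\epsilon>0.\label{pos}
\end{equation}

The bounds on $U$ follow from~(\ref{green}), from $G'\ge0$, and from $|\im\omega^k|\le k|\omega|^{k-1}\im\omega$.

For $W$, let $e_k(\lambda)=\sin k\theta$ on $[-1,1]$ and $e_k=0$ outside, and put $e=\sum p_ke_k$. On the interval, $e/\sin\theta$ is an even analytic function of $\lambda$, equal to $\kappa$ at $\pm1$. Let $\Lambda$ be the Fourier multiplier $|s|(1-e^{-c|s|})$. The Fourier transform of $e_k$ is $\pi i^{k-1}kJ_k(s)/s$, so
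\[
\int e_j\,\Lambda e\,d\lambda=\frac\pi2\sum_k\sqrt{jk}\,(I-G)_{jk}\,p_k=\frac\pi2\delta_{j1}=\int e_j\,d\lambda.
\]
Hence on $(-1,1)$
\[
1=\Lambda e(\lambda)=\frac1\pi\,{\rm p.v.}\!\int_{-\infty}^\infty\big(e(\lambda)-e(\lambda+t)\big)\,\frac{c^2(c^2+3t^2)}{t^2(c^2+t^2)^2}\,dt.
\]
The right side is nonpositive at a global minimum of $e$. There is thus no such minimum in $(-1,1)$, and $e>0$ there. If $\kappa$ were zero, $e$ would be of class $C^{1,1/2}$ on the line. The equation would then hold by continuity at the minimum $\lambda=1$, which is again impossible.

So $\kappa>0$ and $e\ge\epsilon\sin\theta$. By the maximum principle, $\sum p_k\im\omega^k\ge\epsilon\im\omega$ in the half disc. This proves~(\ref{pos}).

\section{Two Model Determinants}

By~(\ref{pos}), large $x$ forces the string gases towards $w=0$ and the interval gas towards $\pm1$. There $W$ reduces to multiples of $Y_1$ and $X_1$. We therefore study the weights $e^{-2TY_1}$ and $e^{-tX_1}$, and denote normalized means with these weights by $\langle\cdot\rangle$.

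For the interval gas,~(\ref{tauid}) with $\phi=it\lambda$ gives
\begin{equation}
\E\,e^{-tX_1}=\cD(t).\label{LD}
\end{equation}

For the string gas, represent Hardy functions as $\sqrt{c/2\pi}\,z^{-1}\int_0^\infty e^{ivw}h(v)\,dv$. This is a unitary map from $L^2(0,\infty)$, and multiplication by $e^{iTw}$ shifts $h$ by $T$. The operator $\cC$ acquires the kernel
\[
B(v,v')=e^{-v-v'}I_0(2\sqrt{vv'}),
\]
as one checks from the double Laplace transform $1/(s+s'+ss')$ of $B$.

Let $\Theta$ be $e^{iTw}$ times a finite Blaschke product with zeros in $|w|>2$. Then $P_\Theta\cC P_\Theta$ has finite trace, so $P_\Theta\cC_\nu P_\Theta$ increases to it in trace norm, and~(\ref{inner}) holds in the limit. In particular
\begin{equation}
\E\,e^{-2TY_1}=\cB(T)\equiv\det(I-\hat B)_{L^2(0,T)}.\label{LB}
\end{equation}

\subsection{Moments and the resolvent}

Let $A$ be either $B$ or the sine kernel, and let $\chi$ be the indicator of $[0,T]$. Put
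\[
\cR=A+A\chi(I-\chi A\chi)^{-1}\chi A,\qquad r_{ab}(T)=\partial_v^a\partial_{v'}^b\cR(v,v')\big|_{v=v'=T}.
\]
The kernel $\cR$ is symmetric and entire of exponential type. Take
\[
\Theta(w)=e^{iTw}\prod_{i=1}^m\frac{s_i+iw}{\bar s_i-iw}
\]
with $\re s_i$ large; in the sine case read $\lambda$ for $w$. The range of $P_\Theta$ is the sum of $L^2(0,T)$ and the span of the functions $e^{-\bar s_i(v-T)}$ on $v>T$. Taking a Schur complement gives
\begin{equation}
\frac{\det(I-P_\Theta AP_\Theta)}{\det(I-\chi A\chi)}
=\det\Big[\frac1{s_i+\bar s_j}-\sum_{a,b\ge0}\frac{r_{ab}}{s_i^{a+1}\bar s_j^{\,b+1}}\Big]\Big/\det\Big[\frac1{s_i+\bar s_j}\Big].\label{schur}
\end{equation}
For the sine kernel the left side is $\tau[\log\Theta]/\tau[iT\lambda]$. For $A=B$ it is $\langle\prod_iH(s_i)/H(-\bar s_i)\rangle$, where
\[
H(s)=\prod_j\frac{s+iw_j}{s+i\bar w_j}=\exp\Big\{-\frac{2Y_1}s+\frac{iY_2}{s^2}+\frac{2Y_3}{3s^3}+\cdots\Big\}.
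\]

In both cases the left side is analytic near infinity in $s_i$ and $\bar s_j$ as independent variables. Let all $\bar s_j\to\infty$, and introduce Miwa's variables~\cite{Miwa} $t_k=-k^{-1}\sum_i(-i/s_i)^k$. Then
\[
\frac{\tau[iT\lambda+\sum t_k\lambda^k]}{\tau[iT\lambda]}\quad\mbox{or}\quad\big\langle e^{2i\sum t_kY_k}\big\rangle
\quad=\quad\frac{\det\big[s_i^b-(-1)^b\sum_ar_{ab}s_i^{-a-1}\big]}{\det[s_i^b]},
\]
where $0\le b<m$. Give $t_k$ the weight $k$ and $r_{ab}$ the weight $a+b+1$. Monomials in the $t_k$ of weight $d\le m$ are linearly independent functions of the $s_i$. Comparing the parts homogeneous of degree $-d$ in the $s_i$, we conclude:
\begin{itemize}
\item[$(*)$] Each Taylor coefficient of weight $d$ of the left side is a polynomial in the $r_{ab}$, homogeneous of weight $d$, with coefficients independent of $T$.
\end{itemize}

We need one case explicitly. Taking $m=1$ and $\bar s\to-s$ in~(\ref{schur}) gives $\langle(\log H)'(s)\rangle=\sum(-1)^br_{ab}s^{-a-b-2}$. Therefore
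\begin{equation}
\langle Y_3\rangle=\tfrac12r_{11}-r_{20}.\label{Y3r}
\end{equation}

\subsection{The sine kernel}

The formula $\partial_T\cR(v,v')=\cR(v,T)\cR(T,v')$ gives
\[
r_{a+1,b}+r_{a,b+1}=r_{ab}'-r_{a0}r_{0b}.
\]
The sine kernel on $[0,T]$ commutes with ${\cal L}=\partial_v\,v(v-T)\,\partial_v+v(v-T)$~\cite{SP}, so ${\cal L}_v\cR={\cal L}_{v'}\cR$. Differentiating this identity at $v=v'=T$ expresses
\[
T\big[(a+1)r_{a+1,b}-(b+1)r_{a,b+1}\big]
\]
linearly through the $r_{a'b'}$ with $a'+b'\le a+b$, with coefficients polynomial in $T$. The two relations determine $r_{a+1,b}$ and $r_{a,b+1}$. By induction, each $r_{ab}$ is a polynomial in $T$, $1/T$, the function $r_{00}=T/4-\cD'/\cD$ and its derivatives.

By~(\ref{LD}) every derivative of $\cD$ is bounded. A remainder $O(t^{-N})$ with bounded second derivative has first derivative $O(t^{-N/2})$, so~(\ref{dyson}) may be differentiated term by term any number of times. Finally, by~(\ref{tauid}), the joint moments of the $X_k$ are combinations of the Taylor coefficients in $(*)$, with coefficients polynomial in $t=T$. We have shown:
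\begin{itemize}
\item[(I)] Each moment $\langle X_{k_1}\cdots X_{k_m}\rangle$ has a complete expansion in powers of $1/t$. Moreover $\langle X_1^m\rangle=(-1)^m\cD^{(m)}/\cD=O(t^{-m})$.
\end{itemize}

\subsection{The kernel $B$ to all orders}

Put $v=r^2/4$ and $R=2\sqrt T$. Then
\begin{equation}
B=\frac2{\sqrt{rr'}}\,g(r-r')\,\iota(rr'),\quad g(y)=\frac{e^{-y^2/4}}{\sqrt{4\pi}},\quad
\iota(t)=\sqrt{\pi t}\,e^{-t/2}I_0(t/2)\sim1+\frac1{4t}+\cdots.\label{Bg}
\end{equation}
The measure $B\,dv'=Q(r,r')\,dr'$ is the transition probability for the radius of a planar Gaussian random walk, with variance $2$ per step in each coordinate. Let $Q_R$ be its restriction to $[0,R]$. The mean exit time from the disc is $O(R^2)$, so in the supremum norm
\begin{equation}
\|(I-Q_R)^{-1}\|=O(R^2).\label{exit}
\end{equation}

In the variable $y=R-r$, the operator $Q_R$ tends to convolution by $g$ on $y>0$, which we call $Q^{(0)}$. We recall its Wiener--Hopf theory~\cite{Feller,CP}. Let $g_n$ be the $n$-fold convolution of $g$, and put
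\[
\psi(s)=\exp\Big\{-\sum_{n\ge1}\frac1n\int_0^\infty e^{-sy}g_n(y)\,dy\Big\}.
\]
This function continues to a half plane $\re s>-\alpha$, with $\alpha>0$, where it tends to $1$ at infinity and vanishes only at $0$. It satisfies
\[
\psi(s)\psi(-s)=1-e^{s^2},\qquad\psi(s)=s-\ell s^2+O(s^3),\qquad\ell=-\zeta(1/2)/\sqrt\pi.
\]
The function $1/\psi-1$ is the Laplace transform of the renewal density $u(y)$ of the ladder heights, and $u$ tends to $1$ exponentially fast. The kernel of $\sum_{n\ge1}(Q^{(0)})^n$ is smooth and symmetric, and equals
\begin{equation}
\cR_0(y,y')=u(y-y')+\int_0^{y'}u(y-t)u(y'-t)\,dt\qquad(y\ge y').\label{R0}
\end{equation}

Let ${\cal E}$ be the class of continuous functions on $y\ge0$ that tend to a constant exponentially fast. Suppose $h$ decays exponentially, and put $h^\flat(y)=h(y)+\int_0^\infty u(t)h(y+t)\,dt$. By~(\ref{R0}), the equation $(I-Q^{(0)})F=h$ has the solution
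\[
F(y)=h^\flat(y)+\int_0^yu(y-t)h^\flat(t)\,dt,
\]
which belongs to ${\cal E}$.

Fix $b$, and let $F$ and $h$ be $\frac R2\partial_{r'}^b\cR$ and $\frac R2\partial_{r'}^bB$ at $r'=R$. As functions of $r$ they satisfy $F=h+Q_RF$. By~(\ref{Bg}),
\[
h\sim\sum_kR^{-k}h_k(y),\qquad Q(r,r')\sim\sum_kR^{-k}Q^{(k)}(y,y'),
\]
where $h_k/g(y)$ and $Q^{(k)}/g(y-y')$ are polynomials. Since $Q$ is stochastic, $\int_{-\infty}^\infty Q^{(k)}dy'=0$ for $k\ge1$. As operators on the half line, these $Q^{(k)}$ therefore map ${\cal E}$ to exponentially decaying functions. We can thus solve successively
\[
(I-Q^{(0)})F_k=h_k+\sum_{j=1}^kQ^{(j)}F_{k-j},\qquad F_k\in{\cal E}.
\]

Substitute $\sum_{k\le N}R^{-k}F_k$ into the exact equation. For $y\le\log^2R$ the residual is $O(R^{-N})$ by Taylor's formula. For $\log^2R\le y\le R$ it is smaller than any power of $1/R$. Indeed, up to errors of that size, $h$ vanishes there, the steps of the walk are shorter than $\frac12\log^2R$, and the trial function is constant within that distance. By~(\ref{exit}),
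\[
F=\sum_{k\le N}R^{-k}F_k+O(R^{2-N})
\]
uniformly on $[0,R]$, for every $N$.

The derivatives of $F$ at $r=R$ are expanded by differentiating the kernels in $F=h+Q_RF$. Since $\partial_v=(2/r)\partial_r$, each $r_{ab}$ has a complete expansion in powers of $T^{-1/2}$, beginning with
\begin{equation}
r_{ab}=T^{-(a+b+1)/2}\left[(-\partial_y)^a(-\partial_{y'})^b\cR_0(0,0)+O(T^{-1/2})\right].\label{rab}
\end{equation}
Together with $(*)$ this proves:
\begin{itemize}
\item[(II)] Each moment $\langle Y_{k_1}\cdots Y_{k_m}\rangle$ has a complete expansion in powers of $T^{-1/2}$, and is $O(T^{-(k_1+\cdots+k_m)/2})$.
\end{itemize}

\subsection{The first coefficients}

As $s\to+\infty$ we have $-\log\psi=m_1s^{-1}+m_3s^{-3}+\cdots$, where
\[
m_1=\sum_n\frac{g_n(0)}n=\frac{\zeta(3/2)}{2\sqrt\pi},\qquad m_3=\sum_n\frac{g_n''(0)}n=-\frac{\zeta(5/2)}{4\sqrt\pi}.
\]
Hence $u(0)=m_1$, $u'(0)=m_1^2/2$ and $u''(0)=m_3+m_1^3/6$. By~(\ref{R0}),
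\[
(2\partial_y^2-\partial_y\partial_{y'})\cR_0(0,0)=3u''(0)-u(0)u'(0)=3m_3.
\]
Equations~(\ref{Y3r}) and~(\ref{rab}) now give
\begin{equation}
\langle Y_3\rangle=\frac{3\zeta(5/2)}{8\sqrt\pi}\,T^{-3/2}+O(T^{-2}).\label{Y3}
\end{equation}

Next put $\rho(y)=\frac12\sqrt{rR}\,\cR(r^2/4,T)$, so that $\rho(0)=-d\log\cB/dR$. This is $\sqrt{1-y/R}\,F$ with $b=0$, and it satisfies the resolvent equation for the kernel $g\iota$. Thus $\rho\sim u+\rho_1/R+\rho_2/R^2+\cdots$, with
\[
(I-Q^{(0)})\rho_1=0,\qquad(I-Q^{(0)})\rho_2=\tfrac14u.
\]
Let $c_k=F_k(\infty)$. For large $y$, up to exponentially small terms,
\begin{equation}
\rho_1=c_1-y/2,\qquad\rho_2=c_2-c_1y/2-y^2/8.\label{far}
\end{equation}

We take Laplace transforms. In $0<\re s<\alpha$ the second equation reads
\[
\psi(s)\psi(-s)\hat\rho_2(s)=\tfrac14\big(1/\psi(s)-1\big)+n(s),
\]
where $n$ is entire and tends to zero in $\re s\le\alpha$. Dividing by $\psi(-s)$ gives
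\[
\psi(s)\hat\rho_2(s)-\frac1{4(e^{-s^2}-1)}=\frac{n(s)}{\psi(-s)}+\frac14\Big(1-\frac1{\psi(-s)}\Big).
\]
The right side is analytic in $\re s<\alpha$, apart from a simple pole at $0$, and it vanishes at infinity. Splitting the known term by a Cauchy integral and applying Liouville's theorem, we find
\[
\psi\hat\rho_2=-\frac1{4s^2}+\frac{b_2}s+\frac1{8\pi}\int_{-\infty}^\infty\Big(\frac1{e^{k^2}-1}-\frac1{k^2}\Big)\frac{dk}{s-ik}.
\]
In the same way $\psi\hat\rho_1=b_1/s$.

Comparing the poles at $s=0$ with~(\ref{far}) gives in turn $b_1=-1/2$, $c_1=-\ell/2$ and $b_2=\ell/2$. The integral of the bracket over $k$ is $\sqrt\pi\,\zeta(1/2)=-\pi\ell$. Letting $s\to\infty$ we get $\rho_1(0)=-1/2$ and $\rho_2(0)=\ell/2-\ell/8=3\ell/8$. Integrating in $R$, we obtain a complete expansion
\begin{equation}
\log\cB\sim-\frac{\zeta(3/2)}{2\sqrt\pi}R+\frac12\log R+C_{\cB}-\frac{3\zeta(1/2)}{8\sqrt\pi\,R}+\sum_{k\ge2}\frac{\gamma_k}{R^k}.\label{Bexp}
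\end{equation}

\subsection{The constant of integration}

The determinant $\cB$ is that of a Bessel operator whose symbol $1-e^{-k^2}$ has a Fisher--Hartwig zero. A general formula for such determinants was conjectured in~\cite{BK}. We prove directly that
\begin{equation}
C_{\cB}=\tfrac12\log2\pi+\Sigma.\label{CB}
\end{equation}

Let $r_t$ be the radius of a planar Brownian motion generated by the Laplacian. Its transition density is
\[
Q(r,r';t)=\frac{r'}{2t}\,e^{-(r^2+r'^2)/4t}I_0(rr'/2t)\le\frac{r'}{2t}.
\]
Let $\mu_n$ be the measure on its bridges of duration $n$ from $r$ to $r$, with weight $Q(r,r;n)\,dr$. Then
\[
-\log\cB=\sum_{n\ge1}\frac{\tr Q_R^n}n,\qquad\tr Q_R^n=\mu_n\Big(\max_{k=0,\dots,n}r_k\le R\Big).
\]
We need three facts.

(a) For $n\ge R^2$ we have $0\le\tr Q_R^n\le\mu_n(r_0\le R)\le R^2/4n$.

(b) If $R\to\infty$ and $n/R^2\to t\in(0,\infty)$, then $\tr Q_R^n\to\vartheta(t)=\sum_ke^{-j_k^2t}$, where the $j_k$ are the positive zeros of $J_0$. Indeed, by scaling and continuity of paths, the limit is $\mu_1(\max r\le t^{-1/2})$, with the maximum over all times. This is the trace of the radial Dirichlet heat kernel of the unit disc at time $t$, which is continuous in $t$.

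(c) For $n\le R^2$ we have $\tr Q_R^n=R/\sqrt{4\pi n}-\beta_n+O(\sqrt n/R)$, uniformly.

To prove (c), put $\varrho=R/\sqrt n\ge1$. First,
\[
\mu_n(r_0\le R)=\frac{\varrho^2}4e^{-\varrho^2/2}(I_0+I_1)(\varrho^2/2)=\frac\varrho{\sqrt{4\pi}}+O(1/\varrho).
\]
We must subtract the mass of the loops with $r_0\le R<\max_kr_k$. If all $r_k\ge R/2$, then by~(\ref{Bg}) the weight of a loop is $1+O(\varrho^{-2})$ times the one-dimensional Gaussian weight $\prod g(r_k-r_{k+1})$.

The remaining loops oscillate by at least $R/2$. They have mass $O(\varrho^2e^{-\varrho^2/C})$ for either weight. For the Gaussian weight this is the usual bound for a Brownian bridge. For $\mu_n$, time reversal lets us assume an oscillation of at least $R/4$ in the first half of the loop; this has probability $O(e^{-\varrho^2/C})$, and the second half is bounded using $Q(r',r;n/2)\le r/n$.

It remains to find the Gaussian mass of $r_0\le R<\max_kr_k$. It is $(4\pi n)^{-1/2}\E\max_kz_k$, where $z_k$ is the Gaussian bridge from $0$ to $0$. Kac's formula~\cite{Kac} gives
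\[
\E\max_kz_k=\sum_{k=1}^{n}\frac{\E z_k^+}k=\sum_{k=1}^{n-1}\sqrt{\frac{n-k}{\pi nk}}.
\]
After symmetrizing under $k\to n-k$, the mass is $\beta_n$. This proves (c).

By (a)--(c) and dominated convergence,
\[
\sum_n\frac1n\Big[\tr Q_R^n-\frac R{\sqrt{4\pi n}}+\beta_n{\bf1}_{n\le R^2}\Big]\longrightarrow
{\cal J}=\int_0^\infty\Big[\vartheta(t)-\frac1{\sqrt{4\pi t}}+\frac14{\bf1}_{t\le1}\Big]\frac{dt}t.
\]
To evaluate ${\cal J}$, insert the factor $1-e^{-m^2t}$ and use $\prod_k(1+m^2/j_k^2)=I_0(m)$. With $\gamma_E$ Euler's constant,
\[
{\cal J}=\lim_{m\to\infty}\Big[\log I_0(m)-m+\frac12\log m+\frac{\gamma_E}4\Big]=\frac{\gamma_E}4-\frac12\log2\pi.
\]
Since $\sum_{n\le R^2}\beta_n/n=\frac12\log R+\gamma_E/4+\Sigma+o(1)$, equation~(\ref{CB}) follows.

\section{Asymptotic Analysis of the Probability of Phase Separation}

We return to~(\ref{exact}). Put
\[
M=\frac{p_1}{2c}(Y_1+Y_1')+\kappa X_1,\qquad\Delta=x(M-W)-U.
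\]
Since $xp_1/2c=2T$, equations~(\ref{LD}) and~(\ref{LB}) give
\begin{equation}
\E\,e^{-xW-U}=\cB(T)^2\,\cD(\kappa x)\,\langle e^\Delta\rangle.\label{factor}
\end{equation}
Here $\langle\cdot\rangle$ is the normalized mean with weight $e^{-xM}$, under which the three gases are still independent.

Write $F=O_*(x^{-\alpha})$ if $\langle|F|^m\rangle=O(x^{-m\alpha})$ for every $m$. By (I) and (II),
\[
Y_k,\,Y_k'=O_*(x^{-k/2}),\qquad X_k=O_*(x^{-1}),\qquad M=O_*(x^{-1/2}).
\]
Also, the mean of any polynomial in $x,X_k,Y_k,Y_k'$ has a complete expansion in powers of $x^{-1/2}$.

We first show that $\Delta$ is such a polynomial up to an arbitrarily high order. Fix $N$. Interpolate $\sin k\theta/\sin\theta$ at $\lambda=\pm1$ by a polynomial of degree less than $2N$, with error $O(\sin^{2N}\theta)$. This writes $X_k$ as a linear combination of $X_1,\dots,X_{2N}$ plus $O(X_1^{2N+1})$. The coefficients and the implied constant grow polynomially in $k$.

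For the string gases, the function
\[
\omega=\frac w{2c}+\frac{w^3}{8c^3}+O(w^5)
\]
is analytic, with $|\omega|<1$, in a neighbourhood of the disc $|w|^2\le2\im w$. It is real for small real $w$. On that disc $\im\omega^k$ therefore differs from the imaginary part of the Taylor polynomial of degree $2N$ by $O(|w|^{2N}\im w)=O((\im w)^{N+1})$. So $S_k$ is a linear combination of the $Y_j+Y_j'$ with $j\le2N$, plus $O(M^{N+1})$. This time the coefficients and the constant decay exponentially in $k$.

Inserting both expansions in~(\ref{WU}), we see that for every $N$ the variable $\Delta$ is a polynomial plus $O_*(x^{-N})$. The lowest orders give $|W-M|\le CM^2$. They also give
\begin{equation}
\Delta=-x\,\frac{p_1+p_3}{8c^3}\,(Y_3+Y_3')+O_*(x^{-1})=O_*(x^{-1/2}).\label{Delta}
\end{equation}
Here we used $U=O(M^2)$, and the fact that the interval gas contributes $O(X_1^3)$ to $W-M$.

Next we expand the exponential. By~(\ref{pos}), $U\ge0$ and $W\ge\epsilon'M$ for some $0<\epsilon'\le1$. The event $M>\Gamma x^{-1/2}$ thus contributes at most $e^{-\epsilon'\Gamma\sqrt x}/\E e^{-xM}$ to each of $\langle1\rangle$ and $\langle e^\Delta\rangle$. By~(\ref{dyson}) and~(\ref{Bexp}), this is $O(e^{-\sqrt x})$ for a large fixed $\Gamma$.

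Outside that event $\Delta\le CxM^2\le C\Gamma^2$, so the remainder in Taylor's formula for $e^\Delta$ is $O(|\Delta|^N)$. With~(\ref{Delta}) and the Cauchy--Schwarz inequality this yields
\[
\langle e^\Delta\rangle=\sum_{j<N}\frac{\langle\Delta^j\rangle}{j!}+O(x^{-N/2}).
\]
Hence $\langle e^\Delta\rangle$ has a complete expansion in powers of $x^{-1/2}$. By~(\ref{Y3}),~(\ref{Delta}) and $x=4cT/p_1$, it begins
\[
\langle e^\Delta\rangle=1-\frac{3\zeta(5/2)}{8\sqrt{\pi T}}\;\frac{p_1+p_3}{c^2p_1}+O(T^{-1}).
\]

The other two factors in~(\ref{factor}) have complete expansions by~(\ref{Bexp}) and~(\ref{dyson}). Using~(\ref{CB}), they begin
\begin{eqnarray*}
\cB(T)^2&=&4\pi e^{2\Sigma}\sqrt T\;e^{-2\zeta(3/2)\sqrt{T/\pi}}\Big(1-\frac{3\zeta(1/2)}{8\sqrt{\pi T}}+O(T^{-1})\Big),\\
\cD(\kappa x)&=&2^{1/12}e^{3\zeta'(-1)}\Big(\frac{2c\kappa T}{p_1}\Big)^{-1/4}\big(1+O(T^{-1})\big).
\end{eqnarray*}
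Multiplying the three series in~(\ref{exact}) and restoring $q$ gives~(\ref{main}),~(\ref{A}) and~(\ref{a1}). The theorem is proved.

\medskip
We close with the limit $c\to\infty$, which does not commute with $x\to\infty$: the power $x^{1/4}$ in~(\ref{main}) is replaced by $x^{-1/4}$ in~(\ref{dyson}). Let $c,x\to\infty$ with $x/4c\to T_0\in(0,\infty)$.

From~(\ref{G}) we have $|G_{jk}|\le c^{-j-k}$ and $p_1=1+1/(2c^2)+O(c^{-4})$. Thus $\kappa$ and both determinants in~(\ref{exact}) tend to $1$, while $T\to T_0$ and $(f-\frac18)x^2\to T_0^2$.

Uniformly over configurations, $W=M(1+O(c^{-2}))$ and $0\le U\le CM^2$. The mean $\E e^{-\sigma xM}=\cB(\sigma T)^2\cD(\sigma\kappa x)$ is asymptotic to $\cB(T_0)^2\cD(x)$ if $\sigma\to1$, and the same then holds for $\E e^{-xW}$. Dropping $U$ changes the mean in~(\ref{exact}) by at most $Cx^{-2}\E e^{-xM/2}=O(x^{-2}\cD(x))$. Restoring $q$, which is kept fixed, we find
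\[
\frac{P(x)}{P(x)|_{c=\infty}}\longrightarrow e^{-T_0^2}\,\cB(T_0)^2,\qquad T_0=\lim\frac{q^2x}{4c}.
\]
This function describes the passage from Dyson's expansion~\cite{Dyson} to~(\ref{main}).

\end{document}
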